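\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title{A short proof of the Bhat--Kumar theorem on logmodular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subalgebra $\A$ of a von Neumann algebra $\M$ is logmodular if every
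positive invertible element of $\M$ is a norm limit of elements $a^*a$ with
$a,a^{-1}\in\A$. Bhat and Kumar proved that the $\A$-invariant projections of
$\M$ then commute, and that they are totally ordered when $\M$ is a factor.
We give a self-contained proof of about a page. Commutativity comes from one
spectral projection and one algebraic identity, with no structure theory for
pairs of subspaces and no division into cases. The argument also applies to
$C^*$-algebras of real rank zero.
\end{abstract}

\keywords{Logmodular algebra, invariant projection, commutative subspace
lattice, nest}
\subjclass[2020]{Primary: 47L35. Secondary: 47L30, 46K50}

\maketitle

\section{Introduction}

By Cholesky's theorem, a positive definite matrix equals $a^*a$ for an
invertible upper triangular matrix $a$. Factorizations of the same kind exist
in Arveson's finite maximal subdiagonal algebras \cite{Ar} and, by a theorem
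of Larson \cite{La}, in the algebras of countable complete nests. Asking only
for approximate factorization leads to the {\em logmodular algebras}, defined
by Hoffman \cite{Ho} for function algebras and by Blecher and Labuschagne
\cite{BlLa} in general.

How much triangularity does logmodularity force? Paulsen and Raghupathi
\cite{PaRa} conjectured that logmodular algebras of matrices are block upper
triangular in some orthonormal basis, and Juschenko \cite{Ju} confirmed this.
They also asked whether a logmodular completely distributive CSL algebra must
be a nest algebra. Bhat and Kumar \cite{BhKu} settled that question by proving
much more: the invariant projections of a logmodular subalgebra of a von
Neumann algebra commute, and in a factor they form a nest.

Related results hold under other hypotheses. Zhang and Ji \cite{ZhJi} reach
the same conclusions for type 1 subdiagonal algebras. Jia and Ji \cite{JiJi}
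show that a weakly closed subalgebra of $\bh$ with left or right partial
factorization is a nest algebra. They rely on an earlier theorem that the
lattice of such an algebra is a nest, which we know only through its quotation
in Section 3 of \cite{JiJi}. Partial factorization is an exact condition,
whereas logmodularity is an approximate one, and for logmodular algebras the
only earlier proof known to us is that of \cite{BhKu}.

Most of that proof concerns commutativity. (We follow the text and numbering
of the January 2021 arXiv version.) It shows that logmodularity passes to
certain compressions, puts two invariant projections into Halmos' normal form
\cite{Ha}, and excludes generic position by a computation with $2\times2$
operator matrices. It then treats the remaining configurations with
$4\times4$ operator matrices, where one of the entries has to be proved
eventually invertible.

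In this note all of those steps are replaced by Lemma \ref{lem:commute}. Given
invariant projections $p$ and $q$, we write $p=f+g$, where the range of $f$
makes a positive angle with that of $q$, and the range of $g$ almost lies in
that of $q$. The invertible operator $x=1-fq$ carries the ranges of $f$ and
$q$ to orthogonal subspaces. Approximately factoring $x^*x$ then shows
directly that $p^\perp qp$ is small. It does not matter that $f$ and $g$ may
fail to be invariant.

Some ingredients are borrowed. It is classical that subspaces at a positive
angle become orthogonal under a suitable invertible operator; see \cite{EnWa}
for pairs of subspaces up to such equivalence. The cancellation in Lemma
\ref{lem:limits}(2) occurs in the proofs of Proposition 3.2 and Lemma 3.7 of
\cite{BhKu}. Our Lemma \ref{lem:corner}, which leads from commutativity to
total ordering, is a condensed form of the argument for their Lemma 3.7.
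Everything needed from these sources is proved below.

\section{Definitions, examples and main results}

Hilbert spaces are complex and need not be separable. Projections are
orthogonal, $p^\perp$ stands for $1-p$, and all limits are in norm.
Subalgebras contain the identity but need not be closed.

Let $\A$ be a subalgebra of a unital $C^*$-algebra $\M$. We write $\A^{-1}$
for the set of invertible $a\in\M$ with $a,a^{-1}\in\A$, and put
\[
 \Lat_\M\A=\{p\in\M;\ p \text{ is a projection and } ap=pap
 \text{ for all } a\in\A\}.
\]
The condition $ap=pap$ can also be written as $p^\perp ap=0$, or as
$p^\perp a=p^\perp ap^\perp$, or as $pa^*=pa^*p$. We use all four forms.

\begin{definition}[\cite{Ho,BlLa}]
The algebra $\A$ is {\em logmodular} in $\M$ if every positive invertible
element of $\M$ is the limit of a sequence $a_n^*a_n$ with $a_n\in\A^{-1}$.
\end{definition}

Suppose that $\M\subseteq\bh$ is a von Neumann algebra. Intersections and
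closed spans of invariant subspaces are invariant, so $\Lat_\M\A$ is a
complete lattice containing $0$ and $1$. A lattice of projections is a
{\em commutative subspace lattice} (CSL) if its members commute, and a
{\em nest} if it is totally ordered. For a set $\E$ of projections in $\M$,
let $\Alg_\M\E$ consist of the elements of $\M$ that leave their ranges
invariant. When $\E$ is a nest, this is called a {\em nest subalgebra}.
Finally, $\A$ is {\em $\M$-reflexive} if $\A=\Alg_\M\Lat_\M\A$.

\begin{example}
The upper triangular matrices are logmodular in the factor $M_n$, and their
lattice is a nest. By Szeg\H{o}'s theorem, $H^\infty(\T)$ is logmodular in
$L^\infty(\T)$. Its lattice consists of all projections of $L^\infty(\T)$, so
it is commutative but is not a nest.
\end{example}

The result to be proved is Theorem 2.10 of \cite{BhKu}, here without the
separability assumed there.

\begin{theorem}[Bhat--Kumar]\label{thm:main}
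If $\A$ is logmodular in a von Neumann algebra $\M$, then $\Lat_\M\A$ is a
commutative subspace lattice. If in addition $\M$ is a factor, then
$\Lat_\M\A$ is a nest.
\end{theorem}

The proof occupies the next section. CSL algebras are reflexive, so the
following immediate consequence, also from \cite{BhKu}, contains the answer to
the question of Paulsen and Raghupathi.

\begin{corollary}
In a factor $\M$, every logmodular subalgebra that is $\M$-reflexive is a nest
subalgebra.
\end{corollary}

\section{Proof of the main result}

Throughout this section, $\A$ is logmodular in a von Neumann algebra
$\M\subseteq\bh$. We first put the hypothesis in the form in which it will be
used.

\begin{lemma}\label{lem:limits}
Let $x\in\M$ be invertible, and choose $a_n\in\A^{-1}$ with
$a_n^*a_n\to x^*x$. Then the following hold for every $y\in\M$.
\begin{enumerate}
\item $\|a_ny\|\to\|xy\|$ and $\|ya_n^{-1}\|\to\|yx^{-1}\|$. In particular,
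$\{a_n^{-1}\}$ is bounded.
\item If $e\in\Lat_\M\A$ and $ex^*xy=0$, then $ea_ny\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take limits in $\|a_ny\|^2=\|y^*a_n^*a_ny\|$ and
$\|ya_n^{-1}\|^2=\|y(a_n^*a_n)^{-1}y^*\|$. For (2), since $a_n^{-1}\in\A$ we
have $e(a_n^{-1})^*=e(a_n^{-1})^*e$, and so
\[
 ea_ny=e(a_n^{-1})^*\,(ea_n^*a_ny)\longrightarrow0. \qedhere
\]
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:commute}
Any two projections $p,q\in\Lat_\M\A$ commute.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$. Let $f\in\M$ be the spectral projection of $pq^\perp p$ for
the interval $(\eps^2,\infty)$. Then $f\le p$, and we put $g=p-f$. Since
$fq^\perp f\ge\eps^2f$ and $gq^\perp g\le\eps^2g$, we have
\begin{equation}\label{eq:split}
 \|fq\|<1\qquad\text{and}\qquad\|q^\perp g\|\le\eps.
\end{equation}
Hence $x=1-fq$ is invertible. Choose $a_n$ for this $x$ as in Lemma
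\ref{lem:limits}. From $xq=f^\perp q$ and $xf=fq^\perp f$ we get $qx^*xf=0$.
Also $xq^\perp=q^\perp$, and $gx=g$, so that $gx^{-1}=g$. Lemma
\ref{lem:limits} therefore gives
\begin{equation}\label{eq:three}
 qa_nf\to0,\qquad
 \|a_nq^\perp g\|\to\|q^\perp g\|\le\eps,\qquad
 \|ga_n^{-1}\|\to\|g\|\le1.
\end{equation}
The invariance of $p$ gives $p=a_npa_n^{-1}p$ and $p^\perp a_ng=0$. By the
second equation and the invariance of $q$,
\[
 p^\perp qa_ng=-p^\perp q^\perp a_ng=-p^\perp q^\perp a_nq^\perp g.
\]
Consequently, for every $n$,
\begin{align*}
 p^\perp qp&=p^\perp q\,a_n(f+g)a_n^{-1}p\\
 &=p^\perp(qa_nf)\,a_n^{-1}p
   \;-\;p^\perp q^\perp(a_nq^\perp g)(ga_n^{-1})\,p.
\end{align*}
Letting $n\to\infty$ and using \eqref{eq:three}, we obtain
$\|p^\perp qp\|\le\eps$. As $\eps$ was arbitrary, $qp=pqp$. Thus $qp$ is
self-adjoint, that is, $qp=pq$.
\end{proof}

A second choice of $x$ compares the two projections.

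\begin{lemma}\label{lem:corner}
If $p,q\in\Lat_\M\A$ and $r=pq$, then $(q-r)\M(p-r)=\{0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:commute}, $r$ is the projection onto the intersection of the
ranges of $p$ and $q$. So $r\in\Lat_\M\A$ and $q(p-r)=0$. Let
$v\in(q-r)\M(p-r)$. Then $v^2=0$, so $x=1+v$ is invertible. Choose $a_n$ for
this $x$ as in Lemma \ref{lem:limits}. Since $xq=q$, we have
\[
 qx^*x(p-r)=qx(p-r)=v.
\]
Multiplying on the left by $r$ gives $rx^*x(p-r)=0$, so $ra_n(p-r)\to0$ by
Lemma \ref{lem:limits}(2). Now $qa_n^*=qa_n^*q$ and $a_n(p-r)=pa_n(p-r)$, and
therefore
\[
 v=\lim_n qa_n^*a_n(p-r)=\lim_n qa_n^*\,ra_n(p-r)=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Lemma \ref{lem:commute}. For the second, let
$p,q\in\Lat_\M\A$ and $r=pq$. The closed span of $\M(p-r)\h$ is invariant
under both $\M$ and $\M'$, so the projection $z$ onto it is central in $\M$.
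Clearly $p-r\le z$, and $(q-r)z=0$ by Lemma \ref{lem:corner}. If $\M$ is a
factor, then either $z=0$ and $p=r\le q$, or $z=1$ and $q=r\le p$.
\end{proof}

\section{Concluding remarks}

When $\M$ is not a factor, the last paragraph of the proof still produces a
central projection $z$ with $qz\le pz$ and $pz^\perp\le qz^\perp$. For type 1
subdiagonal algebras, this form of comparability appears in \cite{ZhJi}.

The three lemmas use the assumption that $\M$ is a von Neumann algebra only to
find a projection $f\le p$ satisfying \eqref{eq:split}. They do not need $f$
to commute with $pq^\perp p$. This allows an extension, for which we quote two
facts of Brown and Pedersen \cite{BrPe}. A unital $C^*$-algebra $\M$ has real
rank zero if and only if its self-adjoint elements of finite spectrum are
dense among all its self-adjoint elements. In that case every corner $p\M p$
has real rank zero as well.

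\begin{theorem}
If $\A$ is logmodular in a unital $C^*$-algebra $\M$ of real rank zero, then
the projections in $\Lat_\M\A$ commute. If $\M$ is also prime, they are
totally ordered.
\end{theorem}

\begin{proof}
Represent $\M$ faithfully on a Hilbert space. Let $p,q\in\Lat_\M\A$ and
$0<\eps<1$. Choose a self-adjoint $b\in p\M p$ of finite spectrum with
$\|b-pq^\perp p\|\le\eps^2/3$. Let $f\in p\M p$ be the spectral projection of
$b$ for $(2\eps^2/3,\infty)$, and put $g=p-f$. Then
$fq^\perp f\ge(\eps^2/3)f$ and $gq^\perp g\le\eps^2g$, so \eqref{eq:split}
holds. The proofs of Lemmas \ref{lem:limits}--\ref{lem:corner} are otherwise
unchanged. They give $pq=qp$ and $(q-pq)\M(p-pq)=\{0\}$. In a prime algebra
the last equation forces $q=pq$ or $p=pq$.
\end{proof}

In a general $C^*$-algebra a projection $f$ as in \eqref{eq:split} need not
exist, and we do not know the answer to the following.

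\begin{question}
Do the projections in $\Lat_\M\A$ commute whenever $\A$ is logmodular in a
unital $C^*$-algebra $\M$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} W. B. Arveson, {\em Analyticity in operator algebras},
Amer. J. Math. {\bf 89} (1967), 578--642.

\bibitem{BhKu} B. V. R. Bhat and M. Kumar, {\em Lattices of logmodular
algebras}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 507--537;
arXiv:2101.00782.

\bibitem{BlLa} D. P. Blecher and L. E. Labuschagne, {\em Logmodularity and
isometries of operator algebras}, Trans. Amer. Math. Soc. {\bf 355} (2003),
1621--1646.

\bibitem{BrPe} L. G. Brown and G. K. Pedersen, {\em $C^*$-algebras of real
rank zero}, J. Funct. Anal. {\bf 99} (1991), 131--149.

\bibitem{EnWa} M. Enomoto and Y. Watatani, {\em Systems of two subspaces in a
Hilbert space}, arXiv:1810.05397.

\bibitem{Ha} P. R. Halmos, {\em Two subspaces}, Trans. Amer. Math. Soc.
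{\bf 144} (1969), 381--389.

\bibitem{Ho} K. Hoffman, {\em Analytic functions and logmodular Banach
algebras}, Acta Math. {\bf 108} (1962), 271--317.

\bibitem{JiJi} F. Jia and G. Ji, {\em Partial factorization and reflexivity of
operator algebras}, arXiv:2609.27479.

\bibitem{Ju} K. Juschenko, {\em A description of the logmodular subalgebras in
the finite dimensional $C^*$-algebras}, arXiv:1003.3123.

\bibitem{La} D. R. Larson, {\em Nest algebras and similarity transformations},
Ann. of Math. (2) {\bf 121} (1985), 409--427.

\bibitem{PaRa} V. I. Paulsen and M. Raghupathi, {\em Representations of
logmodular algebras}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2627--2640.

\bibitem{ZhJi} R. Zhang and G. Ji, {\em Noncommutative $H^p$ spaces associated
with type 1 subdiagonal algebras}, arXiv:2101.03764.

\end{thebibliography}

\end{document}
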